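\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Ahat}{\widehat{\mathcal{A}}}
\newcommand{\uu}{\underline{u}}
\newcommand{\cdef}[1]{\textsf{\textit{#1}}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
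\numberwithin{equation}{section}

\begin{document}

\title[A simpler proof of $p$-adic uniformization]{On a simpler proof of the $p$-adic uniformization of abelian varieties with good reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety with good reduction over a finite unramified extension $F$ of $\Q_p$, and assume that inertia fixes no non-zero element of $T_p(A)$. Iovita, Morrow and Zaharescu proved that the Fontaine integral identifies $A(\overline{F})$, modulo its prime-to-$p$ torsion, with the crystalline elements of $(\Lie(A)(F)\otimes_F\C_p(1))/T_p(A)$.

We give a simpler proof. It rests on the fact that a point $P$ along which the invariant differentials vanish is unramified as soon as $[p]P$ is, which we read off from a congruence modulo the square of an Eisenstein polynomial. Injectivity and continuity then follow without any comparison theorem, and the image is found by counting dimensions.
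\end{abstract}

\maketitle

\section{\bf Introduction}

The points of a complex abelian variety are described by their abelian integrals: integration of invariant differentials along paths gives an isomorphism
\[
A(\C)\cong \Lie(A)(\C)/H_1(A(\C),\Z).
\]
Iovita--Morrow--Zaharescu \cite{IMZ} found a $p$-adic counterpart for abelian varieties with good reduction. In it, a path is a compatible sequence of $p$-power division points, and the integral is the one introduced by Fontaine \cite{Fo82a}. The purpose of this paper is to prove their theorem by simpler means.

\subsection{Main contributions}
Let $K=\Q_p^{\rm ur}$, let $F\subset K$ be finite over $\Q_p$, and let $A$ be an abelian variety over $F$ with good reduction and N\'eron model $\cA$. Put $\cO=\cO_{\Kbar}$ and $\Omega=\Omega^1_{\cO/\cO_F}$. A \cdef{path} is a sequence $\uu=(u_n)_{n\ge0}$ in $A(\Kbar)=\cA(\cO)$ with $[p]u_{n+1}=u_n$. It is \cdef{periodic} if there is $k\ge1$ with $u_{n+k}=u_n$ for all $n$. We write $\per(\cB_\cA)\subset\cB_\cA$ for the groups of periodic paths and of all paths. Pulling back invariant differentials along the $u_n$ defines the Fontaine integral
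\[
\varphi_\cA\colon \cB_\cA\to \cL:=\Lie(A)(F)\otimes_F\C_p(1).
\]
The next two statements are \cite[Theorems A and B]{IMZ}. In the second, $A^{(p)}(\Kbar)$ is the quotient of $A(\Kbar)$ by its prime-to-$p$ torsion.

\begin{thmx}[Iovita--Morrow--Zaharescu]\label{thm:A}
If $T_p(A)^{G_K}=0$, then $\ker(\varphi_\cA)=(\cB_\cA)^{G_K}=\per(\cB_\cA)$.
\end{thmx}

\begin{thmx}[Iovita--Morrow--Zaharescu]\label{thm:B}
If $T_p(A)^{G_K}=0$, then $\varphi_\cA$ induces an injective, $G_F$-equivariant homomorphism
\[
\iota_A\colon A^{(p)}(\Kbar)\hookrightarrow \cL/\varphi_\cA(T_p(A)),
\]
which is continuous for the $w$-topology (Definition~\ref{def:w}). Its image is the set of crystalline elements (Definition~\ref{def:cris}). Hence the triple $(T_p(A),\ \cL,\ \varphi_\cA\colon T_p(A)\hookrightarrow\cL)$ determines $A^{(p)}(\Kbar)$.
\end{thmx}

Earlier proofs study the kernel of $\varphi_\cA$ on $T_p(A)$ through $p$-adic Hodge theory. Our new ingredient is a statement about a single point, which needs no hypothesis on $T_p(A)$.

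\begin{thmx}\label{thm:C}
Let $P\in\cA(\cO)$ be such that $P^*(\omega)=0$ in $\Omega$ for every invariant differential $\omega$ on $\cA$. If $[p]P\in\cA(\cO_K)$, then $P\in\cA(\cO_K)$.
\end{thmx}

The proof is a short computation with power series. The hypothesis lets us lift the equation satisfied by $P$ modulo the \emph{square} of an Eisenstein polynomial. There $p\neq0$ modulo $(p^2,t^e)$, where $t$ is the variable and $e$ the degree, so the linear term $pX$ of $[p](X)$ becomes visible and no other term can cancel it.

Theorem~\ref{thm:A} and the injectivity of $\iota_A$ follow in a few lines. Period rings enter only in the description of the image, whose statement involves them. For that part we show that, for $L/F$ finite, a crystalline subrepresentation of $\cL$ has room for no more independent $G_L$-fixed classes than $A(L)$ already supplies.

\subsection{Related results}
There are two proofs in \cite{IMZ} that $\varphi_\cA$ is injective on $T_p(A)$. The first, following a sketch of Colmez, uses crystalline integration, the Galois cohomology of $B_{\rm dR}^+$ and weak admissibility. The second, due to Lam and Petrov, uses the Hodge--Tate decomposition, a theorem of Sen and the crystallinity of $V_p(A)$. The image of $\iota_A$ is then deduced from the theorem of Bloch--Kato \cite[Example 3.11]{BK} that the Kummer map has image $H^1_f$.

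The simplest earlier proof known to us is that of Howe--Morrow--Wear \cite{HMW}. They construct the map from the Hodge--Tate splitting for the $p$-divisible group of a $1$-motive, and then compare it with the Fontaine integral. They find the kernel from the fact that crystalline representations of Hodge--Tate weight zero are unramified. They find the image from the classification of $p$-divisible groups by lattices in crystalline representations \cite{Kisin}, together with a study of rigidified extensions. Nguyen-Dang--Shen--Zhao \cite{NSZ} extend the theory to abeloid varieties with arbitrary reduction. Both papers allow ramified base fields, whereas our argument needs $F$ to be unramified, as it is in \cite{IMZ}.

In our proof, Theorem~\ref{thm:C} replaces all of the Hodge theory used for the kernel, and we never need to know that $\varphi_\cA$ computes the Hodge--Tate splitting. For the image we quote neither the Bloch--Kato theorem nor the classification of $p$-divisible groups. We keep only the classical facts of Tate and Fontaine listed in Subsection~\ref{sec:cris}, on which the earlier proofs also rely.

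Several of our tools are borrowed. The lift modulo the square of an Eisenstein polynomial is a finite-level form of the embedding of $\ker(d\colon\cO\to\Omega)$ in a square-zero thickening of $\cO_{\C_p}$, due to Fontaine and Colmez \cite{Fo94a,Colmez}. That thickening is applied to torsion points in \cite{IMZram}, the work closest to Theorem~\ref{thm:C} (see Remark~\ref{rem:ram}). The use of Deligne's $1$-motives in Lemma~\ref{lem:points} is taken from \cite{HMW}. Lemma~\ref{lem:bound} adapts the linear algebra behind the formula for $\dim H^1_f$ in \cite[\S3]{BK}.

\subsection{Organization of paper}
Section~\ref{sec:integral} sets up the Fontaine integral. Section~\ref{sec:zeroes} contains the proofs of Theorems~\ref{thm:C} and~\ref{thm:A}, and Section~\ref{sec:unif} that of Theorem~\ref{thm:B}.

\subsection{Conventions}
The notation introduced above remains in force.

\subsubsection*{Fields}
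The prime $p$ is arbitrary; in \cite{IMZ} it is odd. We write $\fm$ for the maximal ideal of $\cO$ and $v$ for the valuation with $v(p)=1$. The valuation of a vector is the least valuation of its entries. The letter $L$ always denotes a finite extension of $F$ in $\Kbar$, and $L_0=L\cap K$. Absolute Galois groups are written $G_F$, $G_L$, $G_K$.

\subsubsection*{Abelian varieties}
Let $g=\dim A$. The compact group $A(L)$ has an open subgroup isomorphic to $\Z_p^{g[L:\Q_p]}$ \cite{Mattuck}. Therefore
\begin{equation}\label{eq:mattuck}
A(L)=A^{(p)}(L)\oplus A_{p'\text{-tors}}(L),
\end{equation}
where the pro-$p$ part $A^{(p)}(L)$ is a finitely generated $\Z_p$-module of rank $g[L:\Q_p]$ and the second summand is finite of order prime to $p$. This identifies $A^{(p)}(\Kbar)$ with $\bigcup_LA^{(p)}(L)$, compatibly with the action of $G_F$.

\section{\bf Fontaine integration and the formal group}\label{sec:integral}
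In this section, we fix the definitions and express the vanishing of the integral in coordinates.

\subsection{The module of differentials}
We have $\Omega=\varinjlim_L\Omega^1_{\cO_L/\cO_F}$. Let $\pi$ be a uniformizer of $L$, and let $E$ be its minimal polynomial over $L_0$, which is Eisenstein. Then $\cO_L=\cO_{L_0}[t]/(E)$ and $\cO_{L_0}$ is \'etale over $\cO_F$, so
\begin{equation}\label{eq:omegaL}
\Omega^1_{\cO_L/\cO_F}=\bigl(\cO_L/E'(\pi)\cO_L\bigr)\,d\pi .
\end{equation}
The kernel of $d\colon\cO\to\Omega$ is an $\cO_K$-algebra, denoted $\cO^{(1)}$.

By \cite[Th\'eor\`eme 1$'$]{Fo82a}, the module $V_p(\Omega)$ of sequences $(\eta_n)_{n\ge0}$ in $\Omega$ with $p\eta_{n+1}=\eta_n$ is $G_F$-equivariantly isomorphic to $\C_p(1)$. The submodule $T_p(\Omega)$ defined by $\eta_0=0$ corresponds to a ball of finite positive radius around $0$.

\subsection{The integral of a path}
For $P\in\cA(\cO)$, let $\psi(P)\in\Lie(\cA)(\cO_F)\otimes_{\cO_F}\Omega$ be the map $\omega\mapsto P^*(\omega)$ on $H^0(\cA,\Omega^1_{\cA/\cO_F})$. Since these differentials are invariant, $\psi$ is additive. It is $G_F$-equivariant, and it vanishes on $\cA(\cO_K)$ because $\Omega^1_{\cO_K/\cO_F}=0$.

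\begin{definition}
The \cdef{Fontaine integral} of a path $\uu$ is
\[
\varphi_\cA(\uu):=(\psi(u_n))_{n\ge0}\in\Lie(\cA)(\cO_F)\otimes_{\cO_F}V_p(\Omega)=\cL.
\]
\end{definition}

The map $\uu\mapsto u_0$ from $\cB_\cA$ to $A(\Kbar)$ is surjective with kernel $T_p(A)$. The integral is additive and $G_F$-equivariant, and it is $\Z_p$-linear on $T_p(A)$. Put $\Lambda:=\Lie(\cA)(\cO_F)\otimes_{\cO_F}T_p(\Omega)$. The subgroups $p^n\Lambda$ form a basis of neighborhoods of $0$ in $\cL$, and
\begin{equation}\label{eq:small}
\varphi_\cA(\uu)\in p^n\Lambda\iff\psi(u_n)=0 .
\end{equation}

\subsection{Coordinates and the $w$-topology}
In the local ring of $\cA$ at the origin of the special fiber, choose generators $X_1,\dots,X_g$ of the ideal of the zero section. They are coordinates on the formal group $\Ahat$, and they identify the kernel of reduction in $\cA(\cO)$ with the set $\Ahat(\fm)$ of $g$-tuples of elements of $\fm$. We write $\oplus$ and $\ominus$ for the group operations.

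\begin{lemma}\label{lem:coords}
\leavevmode
\begin{enumerate}
\item A point $x=(x_1,\dots,x_g)\in\Ahat(\fm)$ satisfies $\psi(x)=0$ if and only if $dx_1=\dots=dx_g=0$.
\item There are $g$-tuples $R$, $S$ of power series over $\cO_F$, with $R$ of order at least $2$ and $S(0)=0$, such that
\[
[p](X)=pX+pR(X)+S(X_1^p,\dots,X_g^p).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Over the local ring above, $\Omega^1_{\cA/\cO_F}$ is generated by the $dX_i$, and also by the invariant differentials. This gives (1). As $[p]^*\omega=p\omega$ for invariant $\omega$, it also shows that all partial derivatives of $[p](X)$ are divisible by $p$. So a monomial of $[p](X)$ whose coefficient is not divisible by $p$ has all its exponents divisible by $p$. Since the linear term is $pX$, we obtain the standard expansion (2).
\end{proof}

\begin{definition}\label{def:w}
For $n\ge1$, let $U_n=\Ahat(p^n\cO^{(1)})$ consist of the points with coordinates in $p^n\cO^{(1)}$. The \cdef{$w$-topology} on $A(\Kbar)$ has the sets $P\oplus U_n$ as a basis of neighborhoods of $P$. The group $A^{(p)}(\Kbar)$ receives the quotient topology.
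\end{definition}

\section{\bf The zeroes of the Fontaine integral}\label{sec:zeroes}
In this section, we prove Theorem~\ref{thm:C} and deduce Theorem~\ref{thm:A} from it.

\subsection{Points with vanishing differential}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Hensel's lemma, some point of $\cA(\cO_K)$ has the same reduction as $P$. After subtracting it, we may assume that $P=x\in\Ahat(\fm)$. By Lemma~\ref{lem:coords}(1), we can choose $L$ containing the $x_i$ such that the $dx_i$ vanish already in $\Omega^1_{\cO_L/\cO_F}$. Let $\pi$ and $E$ be as in \eqref{eq:omegaL}, let $e=\deg E$, and let $W=\cO_{L_0}$, a complete discrete valuation ring with uniformizer $p$. By hypothesis, $c:=[p](x)$ lies in $W^g$.

\medskip\noindent\textit{Step 1: lifting modulo $E^2$.}
Write $x_i=f_i(\pi)$ with $f_i\in W[t]$. By \eqref{eq:omegaL}, we have $f_i'(\pi)=h_i(\pi)E'(\pi)$ for some $h_i\in W[t]$. Replacing $f_i$ by $f_i-h_iE$, we get a vector $f=(f_1,\dots,f_g)$ with
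\[
f(\pi)=x,\qquad f'(\pi)=0 .
\]
Since $x_i\in\fm$, we have $f\equiv0\bmod(p,t)$, so $[p](f)-c$ is a well-defined element of $W[[t]]^g$. It vanishes at $\pi$, and by the chain rule so does its derivative. As $W[[t]]/(E)=\cO_L$ and $E'(\pi)\ne0$, it is divisible by $E^2$. Now $E\in(p,t^e)$, so $E^2\in(p^2,t^e)$ and
\begin{equation}\label{eq:key}
[p](f)\equiv c \mod (p^2,t^e).
\end{equation}

\medskip\noindent\textit{Step 2: the $x_i$ are divisible by $p$.}
Suppose that $f\equiv0\bmod(p,t^m)$, where $1\le m<e$. Then the products $pf_if_j$ lie in $(p^2,t^{m+1})$. So do the powers $f_i^p$, since $(pa+t^mb)^p\equiv t^{mp}b^p\bmod p^2$. Lemma~\ref{lem:coords}(2) and \eqref{eq:key} therefore give
\[
pf\equiv[p](f)\equiv c\mod(p^2,t^{m+1}).
\]
Because $c$ is constant, the coefficient of $t^m$ in $f$ is divisible by $p$. Thus $f\equiv0\bmod(p,t^{m+1})$. By induction $f\equiv0\bmod(p,t^e)$, and hence $x_i=f_i(\pi)\in p\cO$ for all $i$.

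\medskip\noindent\textit{Step 3: $x$ is unramified.}
Let $\sigma\in G_K$. It acts trivially on $\cO/\fm$, so $\sigma(x)\equiv x\bmod p\fm$ by Step 2. The point $y:=\sigma(x)\ominus x$ thus has $v(y)>1$, and $[p](y)=\sigma(c)\ominus c=0$. The non-linear terms of $[p](y)$ have valuation at least $2v(y)$, so $1+v(y)\ge2v(y)$. This forces $y=0$. Hence $G_K$ fixes $x$.
\end{proof}

\begin{remark}\label{rem:ram}
Let $p>2$. Lemma~\ref{lem:coords}(2) gives $v([p](x))=1+v(x)$ whenever $v(x)\ge1$, so $\Ahat(p\cO_K)$ has no point of order $p$. By Theorem~\ref{thm:C}, $\psi$ is then injective on $\Ahat[p^\infty](\cO)$. In other words, no non-zero point of $\Ahat[p^\infty](\cO)$ has all its coordinates in $\cO^{(1)}$. In \cite{IMZram}, this is deduced from \cite{IMZ} for points of sufficiently large order, and it is proved for points of order $p$ when the formal group is \emph{strict} in the sense of that paper.
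\end{remark}

\subsection{The kernel on all paths}
From now on we assume that $T_p(A)^{G_K}=0$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The terms of a periodic path are points of $\cA[p^k-1]$, which is \'etale over $\cO_F$. Since $\psi$ vanishes on $\cA(\cO_K)$, we get $\per(\cB_\cA)\subset(\cB_\cA)^{G_K}\subset\ker(\varphi_\cA)$.

Now let $\varphi_\cA(\uu)=0$, that is, $\psi(u_n)=0$ for all $n$. If $u_0=0$, then Theorem~\ref{thm:C} shows inductively that every $u_n$ lies in $\cA(\cO_K)$, so $\uu\in T_p(A)^{G_K}=0$. Thus $\varphi_\cA$ is injective on $T_p(A)$.

In general, choose $L$ with $u_0\in A(L)$. As observed in \cite{IMZ}, for $\sigma\in G_L$ the path $\sigma(\uu)-\uu$ lies in $T_p(A)\cap\ker(\varphi_\cA)$ and therefore vanishes. So all $u_n$ lie in $A(L)$, and hence in $\bigcap_m[p^m]A(L)$. By \eqref{eq:mattuck}, this intersection is finite of order $N$ prime to $p$. If $k\ge 1$ satisfies $p^k\equiv1\bmod N$, then $u_n=[p^k]u_{n+k}=u_{n+k}$ for all $n$.
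\end{proof}

\section{\bf The proof of the uniformization theorem}\label{sec:unif}
In this section, we prove Theorem~\ref{thm:B}. We use $\varphi_\cA$ to identify $T_p(A)$ with its image $T\subset\cL$, and $V_p(A)$ with $V:=\Q_pT$. Since $T$ is compact, $\cL/T$ is Hausdorff.

\subsection{The embedding and its continuity}
For $P\in A(\Kbar)$, choose a path $\uu$ with $u_0=P$ and put
\[
\iota_A(P):=\varphi_\cA(\uu)\bmod T .
\]
This does not depend on $\uu$, and it defines a $G_F$-equivariant homomorphism $A(\Kbar)\to\cL/T$. By Theorem~\ref{thm:A}, its kernel consists of the initial terms of periodic paths, which are the prime-to-$p$ torsion points. So $\iota_A$ induces an injection of $A^{(p)}(\Kbar)$, with image $\varphi_\cA(\cB_\cA)/T$.

\begin{lemma}\label{lem:cont}
The map $\iota_A$ is continuous for the $w$-topology, and it is $\Z_p$-linear on each $A^{(p)}(L)$.
\end{lemma}

\begin{proof}
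By \eqref{eq:small}, $\iota_A$ sends $[p^n]\ker(\psi)$ into $(p^n\Lambda+T)/T$. For continuity, it is thus enough to show that $U_{n+2}\subset[p^n]\ker(\psi)$. We have $U_2\subset\ker(\psi)$ by Lemma~\ref{lem:coords}(1), so we need only check that $U_{m+1}\subset[p]U_m$ for $m\ge2$. Write
\[
[p](p^mZ)=p^{m+1}\bigl(Z+pH(Z)\bigr),
\]
where the coefficients of $H$ lie in $\cO_F$ and tend to $0$. Let $z\in(\cO^{(1)})^g$. The subring $\cO_F[z_1,\dots,z_g]$ of $\cO^{(1)}$ is finite over $\cO_F$, hence $p$-adically complete. The contraction $Z\mapsto z-pH(Z)$ therefore has a fixed point $z'$ with entries in this ring, and $[p](p^mz')=p^{m+1}z$, as required.

By \eqref{eq:omegaL}, some $p^N$ kills $\psi(A(L))$, so $[p^{n+N}]A(L)\subset[p^n]\ker(\psi)$. Thus $\iota_A$ is continuous on the $\Z_p$-module $A^{(p)}(L)$ with its $p$-adic topology. Being additive with Hausdorff target, it is $\Z_p$-linear there.
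\end{proof}

\subsection{Crystalline elements}\label{sec:cris}
For a $p$-adic representation $M$ of $G_L$, put
\[
D(M):=(B_{\rm cris}\otimes_{\Q_p}M)^{G_L},\qquad
t_L(M):=(B_{\rm dR}\otimes_{\Q_p}M)^{G_L}/(B_{\rm dR}^+\otimes_{\Q_p}M)^{G_L}.
\]
Both have finite dimension over $\Q_p$, and the Frobenius $\phi$ of $B_{\rm cris}$ acts on $D(M)$. We use the following classical facts.
\begin{enumerate}[(F1)]
\item We have $\C_p(1)^{G_L}=0$ \cite[Theorem 2]{Tate}.
\item Crystalline representations are stable under direct sums, subobjects and quotients, and $D$ and $t_L$ are exact on them. Moreover $D(\Q_p)=L_0$, $t_L(\Q_p)=0$ and $B_{\rm cris}^{\phi=1}\cap B_{\rm dR}^+=\Q_p$ \cite{Fo94a,Fo94b}.
\item If $\Gamma$ is a $p$-divisible group over $\cO_L$, then $V_p(\Gamma)$ is crystalline and $\dim_Lt_L(V_p(\Gamma))=\dim\Gamma$ \cite[\S6]{Fo82b}.
\end{enumerate}

\begin{definition}\label{def:cris}
For $x\in\cL/T$ with lift $\tilde x\in\cL$, put $V_x:=V+\Q_p\tilde x\subset\cL$. We call $x$ \cdef{crystalline} if it is fixed by some $G_L$, and $V_x$ is a crystalline representation of every $G_L$ which fixes $x$.
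\end{definition}

This agrees with the definition in \cite[\S3]{IMZ}. Indeed, stabilizers are closed, so $x$ is fixed by some $G_L$ exactly when its orbit is finite, and $V_x$ is the $\Q_p$-span of the preimage of $\Z_px$. Torsion elements are declared to be crystalline in \cite{IMZ}; they have finite orbits and $V_x=V$, so they satisfy our condition by (F3).

\subsection{The image of $\iota_A$}
The following statement, together with Lemma~\ref{lem:cont} and the paragraph before it, completes the proof of Theorem~\ref{thm:B}.

\begin{theorem}\label{thm:image}
The image of $\iota_A$ is the set of crystalline elements of $\cL/T$.
\end{theorem}

We need one lemma for each inclusion.

\begin{lemma}\label{lem:points}
If $P\in A(L)$, then $V_{\iota_A(P)}$ is a crystalline representation of $G_L$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the $p$-divisible group over $\cO_L$ of the $1$-motive $\Z\to\cA$, $1\mapsto P$ (see \cite[\S10.1]{Deligne} and \cite[\S3]{HMW}). Explicitly,
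\[
\Gamma[p^n]=\{(a,Q)\in\Z\times\cA:\ [p^n]Q=[a]P\}\big/\,\Z\cdot(p^n,P)
\]
is a finite flat extension of $\Z/p^n\Z$ by $\cA[p^n]$, and $p\colon\Gamma[p^{n+1}]\to\Gamma[p^n]$ sends $(a,Q)$ to $(a,[p]Q)$. A path $\uu$ with $u_0=P$ gives an element $\epsilon=((1,u_n))_n$ of $T_p(\Gamma)$. We have $T_p(\Gamma)=T_p(A)\oplus\Z_p\epsilon$, and $\sigma(\epsilon)-\epsilon=\sigma(\uu)-\uu$ for $\sigma\in G_L$. The linear map $V_p(\Gamma)\to\cL$ which equals $\varphi_\cA$ on $T_p(A)$ and sends $\epsilon$ to $\varphi_\cA(\uu)$ is therefore $G_L$-equivariant. Its image is $V_{\iota_A(P)}$, which is crystalline by (F2) and (F3).
\end{proof}

\begin{lemma}\label{lem:bound}
Let $M\subset\cL$ be a finite-dimensional crystalline representation of $G_L$ which contains $V$. If $G_L$ acts trivially on $M/V$, then $\dim_{\Q_p}M/V\le g[L:\Q_p]$.
\end{lemma}

\begin{proof}
All dimensions are over $\Q_p$. Let $s=\dim M/V$. On $D(M/V)=L_0^s$, the operator $\phi-1$ has kernel $\Q_p^s$, so its cokernel has dimension $s$. Since $D(M)$ surjects onto $D(M/V)$, the cokernel of $\phi-1$ on $D(M)$ has dimension at least $s$, and hence so does its kernel $D(M)^{\phi=1}$.

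By (F2), the kernel of the natural map $D(M)^{\phi=1}\to t_L(M)$ is $M^{G_L}$. This is contained in $\cL^{G_L}$, which is zero by (F1). Finally, $t_L(M)=t_L(V)$ because $t_L(M/V)=0$. Using (F3), we conclude that
\[
s\le\dim D(M)^{\phi=1}\le\dim t_L(V)=g[L:\Q_p].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:image}]
Let $P\in A^{(p)}(\Kbar)$. As $\iota_A$ is injective and equivariant, $G_L$ fixes $\iota_A(P)$ if and only if $P\in A^{(p)}(L)$. So $\iota_A(P)$ is crystalline by Lemma~\ref{lem:points}.

Conversely, let $x$ be crystalline and fixed by $G_L$. Put $r=g[L:\Q_p]$, and use \eqref{eq:mattuck} to choose $\Z_p$-linearly independent points $P_1,\dots,P_r\in A^{(p)}(L)$. The sum
\[
M:=V_x+V_{\iota_A(P_1)}+\dots+V_{\iota_A(P_r)}\subset\cL
\]
is crystalline by Lemma~\ref{lem:points} and (F2). The quotient $M/V$ is spanned by the $r+1$ classes of $x,\iota_A(P_1),\dots,\iota_A(P_r)$, which $G_L$ fixes. By Lemma~\ref{lem:bound}, these classes are linearly dependent. Multiplying a relation by a large power of $p$ and using Lemma~\ref{lem:cont}, we obtain
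\[
ax=\iota_A(a_1P_1+\dots+a_rP_r)\quad\text{in }\cL/T,
\]
with $a,a_1,\dots,a_r\in\Z_p$ not all zero. The injectivity of $\iota_A$ and the independence of the $P_i$ give $a\ne0$. After dividing by a unit we have $a=p^n$, so $p^n\tilde x=\varphi_\cA(\uu)$ for some path $\uu$. The shifted path $\uu'=(u_{m+n})_{m\ge0}$ satisfies $p^n\uu'=\uu$, and $\cL$ is torsion free. Hence $\tilde x=\varphi_\cA(\uu')$, and $x$ is in the image of $\iota_A$.
\end{proof}

\end{document}
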